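# The Size and Sign of the Triple Higgs Coupling $\lambda_{hhH}$ from the Smeared Di-Higgs Mass Distribution at the HL-LHC

Claude

*Autonomous unpublished manuscript*

## Abstract

A heavy CP-even Higgs boson $H$ enters $gg\to hh$ through the product of its top-Yukawa coupling $\xi_H^t$ and the triple Higgs coupling $\lambda_{hhH}$. Existing HL-LHC studies in the 2-Higgs-Doublet Model (2HDM) extract only this product, and its sign has been reported to be lost to detector smearing. We treat the problem analytically and without using the scalar potential.

The $m_{hh}$ distribution confines $|\lambda_{hhH}|$ itself to an optimal interval, given in closed form. If $H$ has no unobserved decays, the coupling equals one of the two end points.

We also prove that the sign survives smearing. On a locally flat background, the dip-peak term is measured at least as precisely as the peak, for any symmetric resolution function. For $m_H>2m_t$ the significance of the sign is at least a calculable fraction of that of the resonance, even if the mass, width and resolution are unknown.

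For the idealized set-up in which the sign was considered unresolvable, a two-bin count separates the two signs by more than $13\sigma$, and we estimate a 2–5% error on $|\lambda_{hhH}|$. With the benchmark and efficiencies of the most recent study, we estimate a 14% determination of $|\lambda_{hhH}|$, given a loose lower limit on $|\xi_H^t|$.

## 1 Introduction

The Higgs boson $h$ at 125 GeV agrees so far with the Standard Model (SM), but its potential is almost untested. If further scalars exist, reconstructing the potential requires the triple Higgs couplings that involve them. In the 2HDM [1] the most accessible of these is $\lambda_{hhH}$, which governs the $s$-channel exchange of $H$ in $gg\to hh$.

Arco, Heinemeyer, Mühlleitner and Radchenko [2] studied the HL-LHC sensitivity to this coupling. They showed that the resonance remains visible after a 15% smearing and a 50 GeV binning of $m_{hh}$. They did not derive a precision for the coupling, and they concluded that the sign of $\xi_H^t\lambda_{hhH}$ is no longer resolvable.

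The best quantitative result known to us is that of Frank et al. [3]. A neural network trained on tree-level 2HDM points may determine the *product* $\xi_H^t\lambda_{hhH}$ to 10–20%, depending on future efficiencies, while a likelihood fit fails to find the sign. Such training relies on the tree-level potential, although loop corrections can halve $\lambda_{hhH}$ or reverse its sign [4]. Recent analyses continue to describe the antisymmetric interference as largely washed out by the resolution [5, 6].

In this paper we go beyond these results in three respects.

- We reconstruct $|\lambda_{hhH}|$ itself, without any relation from the scalar potential, and we identify the remaining ambiguity exactly.
- We show that smearing does not suppress the information on the sign relative to the information on the peak.
- We derive a lower bound on the significance of the sign that holds for all couplings and for any additional decay modes.

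Several ingredients are known. The line shape is of Fano type [7], and related model-independent forms are given in Refs. [6, 8, 9]. Its application to $hh$ production is discussed in Refs. [6, 10, 11]. Refs. [12, 13] showed that interference shifts a smeared peak and thereby gives access to the width, and Ref. [14] used Fourier coefficients of interfering line shapes. Extracting couplings by summing partial widths follows Ref. [15]. That absorption and dispersion curves form a Hilbert pair is classical. To our knowledge, the bounds derived below from these ingredients are new.

Sect. 2 fixes the notation, assumptions and benchmarks. Sect. 3 gives the line shape, and Sect. 4 inverts it for the coupling. Sect. 5 treats smearing, binning and the sign, and estimates the precision. We conclude in Sect. 6. All numbers are evaluations of our formulas with published inputs; no simulation was performed.

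## 2 The model and the assumptions

### 2.1 The 2HDM

We follow the conventions of Ref. [2], in which the $hhH$ vertex is $-2iv\lambda_{hhH}$ with $v=246$ GeV. We abbreviate

$$
\lambda\equiv\lambda_{hhH},\qquad \xi\equiv\xi_H^t=c_{\beta-\alpha}-s_{\beta-\alpha}\cot\beta,\qquad g\equiv\xi\lambda,\qquad \Gamma\equiv\Gamma_H^{\rm tot}. \tag{1}
$$

The signs of $\xi$ and $\lambda$ both change under $H\to-H$, so the physical sign is that of $g$.

We take $m_H>2m_t$, with $m_t=173.2$ GeV. The partial widths into $t\bar t$ and $hh$ are $\gamma_t\xi^2$ and $\gamma_h\lambda^2$, where

$$
\gamma_t=\frac{3m_t^2m_H\beta_t^3}{8\pi v^2},\qquad \gamma_h=\frac{v^2\beta_h}{8\pi m_H},\qquad \beta_i=\sqrt{1-\frac{4m_i^2}{m_H^2}} . \tag{2}
$$

QCD corrections only change the number $\gamma_t$. In type I the same is true of the decays into light fermions and gluons. The total width is

$$
\Gamma=\gamma_t\xi^2+\hat\gamma\lambda^2+\Gamma_X,\qquad \hat\gamma=(1+r)\gamma_h,\qquad \Gamma_X\ge0 . \tag{3}
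$$

Here $r=\Gamma(H\to WW,ZZ)/\Gamma(H\to hh)$ is a measurable ratio of rates, and $\Gamma_X$ collects all other decays. If $r$ is not measured, we set $r=0$ and count these decays in $\Gamma_X$.

### 2.2 Assumptions

1. $H$ couples to gluons through quark loops proportional to $\xi$. This is exact in type I, and holds in the other types when the bottom loop is negligible.
2. The $H$ propagator has the Breit–Wigner form, and $\lambda$ is real and constant across the line shape. It may be a loop-corrected effective coupling.
3. The continuum amplitude is known.
4. The detector response depends on the event only through $m_{hh}$.

### 2.3 Benchmark points

We use two type I points.

- **Point A** is the point on which Ref. [2] studies the experimental effects. It has $m_H=512.5$ GeV, $\tan\beta=10$, $c_{\beta-\alpha}=0.2$, $\lambda=-0.3975$, $\xi=0.102$ and $\Gamma=3.00$ GeV. This gives $r=3.4$.
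- **Point B** is the example point of Ref. [3], with $m_H=450$ GeV, $\tan\beta=3$ and $c_{\beta-\alpha}=0.02$. It has $\lambda=0.0935$ and $\xi=-0.313$. Leading-order (LO) widths give $\Gamma=0.73$ GeV and $r=0.38$.

We also use the statistical set-ups of the two papers. Both have 15% smearing, 50 GeV bins and no background other than the $hh$ continuum.

- **Set-up I** [2] counts all events in $6000\ {\rm fb}^{-1}$.
- **Set-up II** [3] uses $b\bar bb\bar b$ events in $3000\ {\rm fb}^{-1}$ with an efficiency of 0.173%. This gives 1.77 events per fb.

## 3 Cross section results

### 3.1 Calculation of $gg\to hh$

Since $H$ is a colour singlet, the amplitude has the following form to all orders in QCD:

$$
\mathcal M=\mathcal M_c+\chi\,\mathcal M_\triangle,\qquad 
\chi=\frac{2v^2g}{m_{hh}^2-m_H^2+im_H\Gamma}=\frac{v^2g}{m_H\,(x+i\Gamma/2)} . \tag{4}
$$

Here $\mathcal M_c$ is the continuum and $x=(m_{hh}^2-m_H^2)/(2m_H)\simeq m_{hh}-m_H$.

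Let $\tau(x)$ be the contribution of $|\mathcal M_\triangle|^2$ to $d\sigma/dx$. Define $q(x)=\langle\mathcal M_c\mathcal M_\triangle^*\rangle/\langle|\mathcal M_\triangle|^2\rangle$, where the brackets sum over everything except $x$. At LO,

$$
q=\xi_h^t\kappa_\lambda\frac{3m_h^2}{m_{hh}^2-m_h^2}+(\xi_h^t)^2\,\frac{\bar F_\Box}{F_\triangle},
$$

with the form factors of Ref. [16] and a bar for the angular average. The excess over the continuum is $e(x)=\tau\,[\,|\chi|^2+2\,{\rm Re}(q^*\chi)]$.

The pure resonance term factorizes into production and decay:

$$
\frac{d\sigma}{dm_{hh}^2}=\frac{\xi^2\sigma_H}{\pi}\,\frac{v^2\lambda^2\beta_h/(8\pi)}{(m_{hh}^2-m_H^2)^2+m_H^2\Gamma^2}.
$$

Here $\sigma_H$ is the gluon-fusion cross section of a SM-like scalar, and both $\sigma_H$ and $\beta_h$ are evaluated at the mass $m_{hh}$. Comparison with $\tau|\chi|^2$ gives $\tau=m_H\sigma_H\beta_h/(16\pi^2v^2)$. Inserting Eq. (4), we obtain without further approximation

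$$
e(x)=P\,L(x)+D\,\tilde L(x),\qquad L=\frac1\pi\frac{\Gamma/2}{x^2+\Gamma^2/4},\qquad \tilde L=\frac1\pi\frac{x}{x^2+\Gamma^2/4}, \tag{5}
$$

$$
P=G\,(u-{\rm Im}\,q),\qquad D=G\,{\rm Re}\,q,\qquad G=\frac{g\,\sigma_H\beta_h}{8\pi},\qquad u=\frac{v^2g}{m_H\Gamma}. \tag{6}
$$

The peak coefficient $P$ and the dip-peak coefficient $D$ are smooth functions of $x$. Unless stated otherwise we mean their values at $x=0$. The narrow-width cross section is

$$
P_0=Gu=\sigma_H\,\xi^2\,\gamma_h\lambda^2/\Gamma .
$$

### 3.2 Numerical input

Table 1 of Ref. [6] lists the ratio $K=2u/q$ of the resonant to the continuum amplitude, called $\kappa_{hh}$ there. It is computed at LO with the full top-mass dependence, for points with $g>0$ and nearly SM-like couplings of $h$. The listed mixing angles, widths and branching ratios fix $u$ through Eqs. (1), (2) and (6). This yields $q$, as shown in Tab. 1.

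| $m_H$ [GeV] | $K$ from Ref. [6] | $u$ | $q$ | $u_{\max}$ | guaranteed $Z_{\rm sign}/Z$ |
|---|---|---|---|---|---|
| 357 | $-96+6.5i$ | 34.2 | $-0.71-0.05i$ | 71 | 0.02 |
| 412 | $-32+9.7i$ | 12.0 | $-0.69-0.21i$ | 17.3 | 0.08 |
| 509 | $-13+5.9i$ | 4.43 | $-0.57-0.26i$ | 8.5 | 0.13 |
| 607 | $-8.2+4.3i$ | 2.50 | $-0.48-0.25i$ | 5.9 | 0.16 |
| 805 | $-5.1+2.9i$ | 1.20 | $-0.35-0.20i$ | 3.8 | 0.19 |

*Table 1: The continuum parameter $q$. The last two columns follow from Eqs. (12) and (17) with $r=0$.*

There is an independent check. A $t\bar thh$ contact coupling $c_{tt}$ adds $2c_{tt}\mathcal M_\triangle$ to the amplitude. The LO coefficients of Ref. [17] therefore give the $\tau$-weighted average of ${\rm Re}\,q$ in the SM as $(A_6+A_8)/A_2=-0.56$, in line with Tab. 1.

We use $q=-0.57-0.26i$ for point A and, by interpolation, $q=-0.64-0.23i$ for point B. To mimic the LO normalization of Ref. [2], we take half of the 13 TeV values of $\sigma_H$ in Ref. [18]. This gives 2.05 pb for A and 3.4 pb for B. Eq. (6) then yields

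$$
\text{A:}\quad P=3.85\ {\rm fb},\quad D=1.65\ {\rm fb};\qquad\quad \text{B:}\quad P=16.9\ {\rm fb},\quad D=2.11\ {\rm fb}.
$$

## 4 Analysis of $m_{hh}$

### 4.1 Reconstruction of $\lambda_{hhH}$

For ${\rm Re}\,q\neq0$, Eq. (6) can be inverted:

$$
g=\frac{8\pi D}{\sigma_H\beta_h\,{\rm Re}\,q},\qquad P_0=P+D\,\frac{{\rm Im}\,q}{{\rm Re}\,q},\qquad \Gamma=\frac{\sigma_H\gamma_h\,g^2}{P_0}. \tag{7}
$$

The width is thus obtained even when it lies far below the resolution.

**Result 1.** *The coupling satisfies $\lambda_-\le|\lambda|\le\lambda_+$, where*

$$
\lambda_\pm^2=\frac{\Gamma\pm\sqrt{\Gamma^2-4\gamma_t\hat\gamma g^2}}{2\hat\gamma}. \tag{8}
$$

*No smaller interval follows from the $m_{hh}$ distribution and $r$. If $\Gamma_X=0$, then $|\lambda|=\lambda_-$ for $B_t\equiv{\rm BR}(H\to t\bar t)\ge\frac12$, and $|\lambda|=\lambda_+$ otherwise. In all cases*

$$
\lambda^2=\frac{\lambda_0^2}{B_t}\ \ge\ \lambda_0^2,\qquad \lambda_0^2\equiv\frac{\gamma_t}{\gamma_h}\,\frac{P_0}{\sigma_H}. \tag{9}
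$$

*Derivation.* Inserting $\xi=g/\lambda$ into Eq. (3) gives

$$
\hat\gamma\lambda^4-\Gamma\lambda^2+\gamma_tg^2=-\Gamma_X\lambda^2\le0 .
$$

Hence $\lambda^2$ lies between the roots (8), and equals one of them if $\Gamma_X=0$. In that case $\hat\gamma\lambda^2=(1-B_t)\Gamma$, which identifies the root.

Conversely, take any $\lambda$ in the interval and set $\xi=g/\lambda$. The same equation then defines a $\Gamma_X\ge0$ that reproduces $g$ and $\Gamma$. The distribution (5) depends on the couplings of $H$ only through these two numbers, so it is unchanged.

Eq. (9) follows by inserting $B_t=\gamma_t\xi^2/\Gamma$ into the expression for $P_0$. ∎

Eq. (9) shows that for a resonance decaying mainly into top quarks, the peak rate measures $\lambda$ and is insensitive to $\xi$. A loose lower limit $|\xi|\ge\xi_0$ is then enough for a two-sided determination. For $\Gamma_X=0$ we have $1-B_t=(1+r)P_0/(\sigma_H\xi^2)$, so that

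$$
\lambda_0^2\ \le\ \lambda^2\ \le\ \lambda_0^2\left[1-\frac{(1+r)P_0}{\sigma_H\,\xi_0^2}\right]^{-1}, \tag{10}
$$

whenever the bracket is positive.

### 4.2 The phase gap between the two signs

We define the phase of the line shape by $\theta=\arg(P+iD)\in(-\pi,\pi)$. Eq. (6) gives

$$
{\rm sgn}\,\theta={\rm sgn}(g\,{\rm Re}\,q),\qquad \cot|\theta|=\frac{|u|-{\rm sgn}(g)\,{\rm Im}\,q}{|{\rm Re}\,q|}. \tag{11}
$$

A pure peak would have $\theta=0$. This value cannot be approached, because the couplings that produce the resonance also give it a width.

**Result 2.** *For any couplings and any $\Gamma_X$,*

$$
|u|\le u_{\max}=\frac{v^2}{2m_H\sqrt{\gamma_t\hat\gamma}}=\frac{4\pi v^2}{m_Hm_t\sqrt{3(1+r)\beta_t^3\beta_h}} . \tag{12}
$$

*If $u_{\max}\ge|{\rm Im}\,q|$, any two resonances with the same $m_H$ and $q$ but opposite signs of $g$ obey*

$$
2\arctan\frac{|{\rm Re}\,q|}{u_{\max}}\ \le\ |\theta-\theta'|\ <\ \pi . \tag{13}
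$$

Here $r=0$ is always allowed; a nonzero $r$ must be common to both resonances.

*Derivation.* Eq. (3) implies $\Gamma\ge2\sqrt{\gamma_t\hat\gamma}\,|g|$, which is Eq. (12).

The two phases have opposite signs, so $|\theta-\theta'|=|\theta|+|\theta'|$. By Eq. (11), the two terms are at least ${\rm arccot}[(u_{\max}\mp{\rm Im}\,q)/|{\rm Re}\,q|]$. The lower bound follows because ${\rm arccot}$ is convex on $[0,\infty)$.

The upper bound follows from $\cot|\theta|+\cot|\theta'|=(|u|+|u'|)/|{\rm Re}\,q|>0$. ∎

## 5 Impact of experimental uncertainties

In Sects. 5.1–5.3 we use a *local approximation*. The coefficients $P$ and $D$, now counted in events, are constant. So is the background density $b$, which includes the continuum. The detector convolves the spectrum with an even resolution function $\phi(x)$. Sect. 5.4 gives a test that does not need this approximation.

### 5.1 Smearing

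With $\hat f(k)=\int f(x)e^{ikx}dx$, the transforms of $L$ and $\tilde L$ are $e^{-\Gamma|k|/2}$ and $i\,{\rm sgn}(k)\,e^{-\Gamma|k|/2}$. The smeared excess therefore has the transform

$$
\hat e(k)=(P+iD)\,\hat\phi(k)\,e^{-\Gamma k/2},\qquad k>0 . \tag{14}
$$

If $\hat\phi\ge0$, smearing changes the modulus of $\hat e$ and leaves its phase equal to $\theta$.

When the background dominates the fluctuations, the expected $\chi^2$ of an alternative $e'$ is

$$
\chi^2=\int\frac{(e-e')^2}{b}\,dx=\frac1{\pi b}\int_0^\infty|\hat e-\hat e'|^2\,dk .
$$

We denote by $Z^2$ its value for $e'=0$. Thus $Z$ is the significance of the resonance. We also define

$$
S(\vartheta)=\min_{A\ge0}|1-Ae^{i\vartheta}|^2=\begin{cases}\sin^2\vartheta,&\cos\vartheta\ge0,\\ 1,&\cos\vartheta<0 .\end{cases}
$$

**Result 3.** *Let $\hat\phi\ge0$. Consider an alternative with phase $\theta'$ and with arbitrary normalization, width and even resolution function obeying $\hat\phi'\ge0$. If it has the true mass, then*

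$$
\chi^2\ge Z^2\,S(\theta-\theta') . \tag{15}
$$

*If its mass is also arbitrary, and $\hat\phi(k)$ is non-increasing for $k>0$, then*

$$
\chi^2\ge\tfrac14\,Z^2\,S(\theta-\theta') . \tag{16}
$$

The conditions on $\hat\phi$ hold for a Gaussian and for every mixture of Gaussians with a common centre.

*Derivation.* An alternative with mass shift $\mu$ has $\hat e'(k)=A(k)\,e^{i(\theta'+k\mu)}$ with $A(k)\ge0$. Minimizing over $A(k)$ separately at each $k$ gives

$$
\chi^2\ge\int_0^\infty p(k)\,S(\theta-\theta'-k\mu)\,dk,\qquad p=\frac{|\hat e|^2}{\pi b},\qquad \int_0^\infty p\,dk=Z^2 .
$$

For $\mu=0$ this is Eq. (15).

For Eq. (16), note that $p$ is non-increasing. It is therefore a superposition, with positive weights, of functions that are constant on an interval $[0,k_0]$ and vanish beyond it. So it suffices to show, for all real $a\ne0$ and all $\vartheta$, that

$$
\frac1a\int_0^aS(\vartheta-t)\,dt\ \ge\ \frac14\,S(\vartheta). \tag{$*$}
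$$

We first prove $(*)$ with $\sin^2$ in place of $S$. With $z=e^{-ia}\sin a/a$,

$$
\frac1a\int_0^a\sin^2(\vartheta-t)\,dt-\frac14\sin^2\vartheta=\frac38-\frac12\,{\rm Re}\Big[e^{2i\vartheta}\Big(z-\frac14\Big)\Big].
$$

This is non-negative if $|z-\frac14|\le\frac34$. With $y=2a$, that condition reads

$$
f(y)\equiv y^2+y\sin y-4(1-\cos y)\ge0,
$$

which is a Wilker-type inequality. The function $f$ is even, $f(0)=0$, and

$$
f'(y)=(2+\cos y)\left[y-\frac{3\sin y}{2+\cos y}\right].
$$

The bracket vanishes at $y=0$ and has derivative $(1-\cos y)^2/(2+\cos y)^2\ge0$. Hence $f\ge0$.

Since $S\ge\sin^2$, this proves $(*)$ for $\cos\vartheta\ge0$. For $\cos\vartheta<0$, the integrand equals 1 until $\cos(\vartheta-t)$ first vanishes. At that point $\sin^2=1$, so the inequality just proved shows that the average over any remaining range is at least $\frac14$. ∎

Let $Z_{\rm sign}^2$ be the smallest $\chi^2$ among all alternatives with the wrong sign of $g$. The function $S$ is non-decreasing on $[0,\pi]$. For known mass, Eqs. (13) and (15) therefore give

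$$
\frac{Z_{\rm sign}}{Z}\ \ge\ \frac{2\,u_{\max}|{\rm Re}\,q|}{u_{\max}^2+({\rm Re}\,q)^2}, \tag{17}
$$

provided $u_{\max}\ge|q|$.

For unknown mass we use only that a wrong sign puts $\theta'$ in the opposite half-plane, with ${\rm Re}\,q$ keeping its sign over the masses considered. Then $S(\theta-\theta')\ge\sin^2\theta$, and Eqs. (11), (12) and (16) give

$$
\frac{Z_{\rm sign}}{Z}\ \ge\ \frac{|\sin\theta|}{2}\ \ge\ \frac{|{\rm Re}\,q|}{2\sqrt{(u_{\max}+|{\rm Im}\,q|)^2+({\rm Re}\,q)^2}} . \tag{18}
$$

These ratios do not depend on the resolution, the efficiency, the luminosity or the background level. Eq. (17) also holds for any stationary Gaussian noise, since one only has to replace $b$ by its spectral density $b(k)$. This covers smooth uncertainties in the background shape.

The worst case (17) is listed in Tab. 1. Individual points can lie well above it. Point A has $\theta=0.40$, while any resonance of the opposite sign has $\theta'\le-0.066$. Thus $Z_{\rm sign}\ge0.45\,Z$ for known mass and $Z_{\rm sign}\ge0.19\,Z$ for unknown mass. With known mass, a $7\sigma$ observation of point A fixes the sign at $3\sigma$, whatever the smearing.

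### 5.2 Statistical errors

We now take $\phi$, $m_H$ and the Lorentzian shape as known; for $\Gamma$ far below the resolution the value of $\Gamma$ is irrelevant here. We include the Poisson fluctuations of the signal itself.

Let $\psi=\phi*L$, $\tilde\psi=\phi*\tilde L$ and $I_n=\int\psi^n\,dx$. From the reconstructed values $x_j$ we form

$$
\hat P=\frac1{I_2}\sum_j\psi(x_j),\qquad \hat D=\frac1{I_2}\sum_j\tilde\psi(x_j),
$$

in both cases subtracting the expected background contribution.

**Result 4.** *For any even $\phi$ these estimators are unbiased, and*

$$
{\rm Var}\,\hat P=\frac b{I_2}+\frac{P\,I_3}{I_2^2},\qquad {\rm Var}\,\hat D=\frac b{I_2}+\frac{P\,I_3}{3I_2^2},\qquad {\rm Cov}(\hat P,\hat D)=\frac{D\,I_3}{3I_2^2}. \tag{19}
$$

*For $P\ge0$, the dip-peak coefficient is therefore measured at least as precisely as the peak. When the background dominates, both errors attain the Cramér–Rao bound.*

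*Derivation.* The Fourier transform of $\Psi=\psi+i\tilde\psi$ vanishes for $k>0$. The transforms of $\Psi^2$ and $\Psi^3$ are convolutions of it, so they are continuous and vanish for $k>0$. At $k=0$ this gives $\int\Psi^2=\int\Psi^3=0$. Taking real and imaginary parts,

$$
\int\tilde\psi^2=I_2,\qquad \int\psi\tilde\psi=0,\qquad \int\psi\tilde\psi^2=\frac{I_3}{3}.
$$

In addition, $\int\psi^2\tilde\psi=\int\tilde\psi^3=0$ by parity.

For a Poisson sample with density $n=b+P\psi+D\tilde\psi$, the sum $\sum_jw(x_j)$ has mean $\int wn$, and two such sums have covariance $\int ww'n$. This gives the unbiasedness and Eq. (19). For $n\simeq b$ the Fisher matrix is $I_2/b$ times the unit matrix, which proves the last statement. ∎

For a Gaussian of standard deviation $\rho\gg\Gamma$, Eq. (19) becomes

$$
{\rm Var}\,\hat P=2\sqrt\pi\,\rho\,b+\frac{2P}{\sqrt3},\qquad {\rm Var}\,\hat D=2\sqrt\pi\,\rho\,b+\frac{2P}{3\sqrt3}. \tag{20}
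$$

The relation $\int\psi\tilde\psi=0$ explains the statements in the literature. The dip-peak term drops out of a fit with a symmetric template, such as that of Ref. [6]. It is still present in the data, and the weight $\tilde\psi$ recovers it.

### 5.3 Bin width and bin location

Let the bins have width $d$, and let $\Delta(x)$ be the difference of two smeared spectra, averaged over an interval of length $d$ centred at $x$. The binned $\chi^2$ is $(d/b)\sum_j\Delta(x_0+jd)^2$. Its average over the bin location $x_0$ is exactly $\int\Delta^2/b$.

On average, binning therefore multiplies $\hat\phi$ by $\sin(kd/2)/(kd/2)$. This factor is common to $P$ and $D$. For a Gaussian it amounts approximately to $\rho^2\to\rho^2+d^2/12$.

By Poisson summation, the dependence on $x_0$ is given by the Fourier transform of $\Delta^2$ at $k=2\pi n/d$. Take a Gaussian resolution, $\Gamma\to0$, and two spectra that differ only in $P$ and $D$. Then $|\hat\Delta(k)|\le|\delta P+i\delta D|\,e^{-\rho^2k^2/2}$. Using this for $n\ne0$, and $\sin^2y/y^2\ge1-y^2/3$ for $n=0$, we find

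$$
\left|\frac{\chi^2(x_0)}{\langle\chi^2\rangle}-1\right|\le\frac{2\sum_{n\ge1}e^{-\pi^2n^2\rho^2/d^2}}{1-d^2/(24\rho^2)} . \tag{21}
$$

For point A, with $\rho=32.6$ GeV and $d=50$ GeV, this is below 3.4%.

### 5.4 Effect of the sign for the full spectrum

We now drop the local approximation and consider the comparison made in Ref. [2], namely $g$ against $-g$ at equal width and continuum. The two spectra differ by $2\,\mathcal I(x)$, where

$$
\mathcal I(x)=G(x)\left[{\rm Re}\,q(x)\,\tilde L(x)-{\rm Im}\,q(x)\,L(x)\right].
$$

Let $w(x)$ be the probability that an event at $x$ is reconstructed above a chosen bin edge.

**Result 5.** *Suppose that $\mathcal I$ changes sign only once, at $x_*$, and that $w$ is non-decreasing. Let $T=N_>-w(x_*)\,N_{\rm tot}$, where $N_>$ counts the events above the edge. Then, for luminosity $\mathcal L$,*

$$
\big|\langle T\rangle_g-\langle T\rangle_{-g}\big|=2\mathcal L\int|w(x)-w(x_*)|\,|\mathcal I(x)|\,dx . \tag{22}
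$$

*If the edge is placed so that $w(x_*)=\frac12$, then ${\rm Var}\,T=\langle N_{\rm tot}\rangle/4$.*

*Derivation.* An event at $x$ contributes on average $w(x)-w(x_*)$ to $T$. This factor and $\mathcal I$ change sign at the same point, so their product has a fixed sign. For $w(x_*)=\frac12$ every event has weight $\pm\frac12$, which gives the variance. ∎

The result allows for asymmetric and mass-dependent smearing. A single sign change is the usual situation for SM-like couplings of $h$, where ${\rm Re}\,q<0$ above threshold [6]. For point A, $x_*=\Gamma\,{\rm Im}\,q/(2\,{\rm Re}\,q)\simeq0.7$ GeV.

Since the integrand in Eq. (22) is non-negative, any subinterval gives a lower bound. We keep only $360\le m_{hh}\le450$ GeV. We also adopt the pessimistic reading of the 15% smearing as a half width at half maximum, $\rho=0.127\,m_{hh}$. In this interval:

- $|w-\frac12|\ge0.36$;
- $|{\rm Re}\,q|\ge0.6$ and $\sigma_H\beta_h\ge2.8$ pb, so that $|D(x)|\ge2.7$ fb;
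- the ${\rm Im}\,q$ term of $\mathcal I$ has the same sign as the ${\rm Re}\,q$ term and can be dropped;
- $\int|\tilde L|\,dx\ge0.79/\pi$.

In set-up I the two means therefore differ by more than 2900 events. The total cross section is below 30 fb, so the standard deviation of $T$ is below 213. **The two signs are separated by more than $13\sigma$**, under the same assumptions for which Ref. [2] considered them indistinguishable.

### 5.5 Precision on $\lambda_{hhH}$

For $\Gamma_X=0$, differentiating Eq. (3) and using Eq. (7) gives, on either branch,

$$
\delta\ln|\lambda|=\frac{(1-B_t)\,\big[\,2\,\delta\ln|g|-\delta\ln(1+r)\,\big]-\delta\ln P_0}{2\,(1-2B_t)} . \tag{23}
$$

We evaluate Eq. (20) with the 15% smearing read as a full width at half maximum. Including the binning, $\rho=35.7$ GeV for A and $32.1$ GeV for B. For the background we take $1.2\,\tau|q|^2$, where the factor 1.2 is an allowance for the non-interfering part of the continuum. This gives 0.045 fb/GeV for A and 0.074 fb/GeV for B. The results are shown in Tab. 2.

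| | A, set-up I | B, set-up II | B, set-up II with 4× the events |
|---|---|---|---|
| $P$ [events] | $23100\pm250$ | $30\pm7$ | $120\pm14$ |
| $D$ [events] | $9880\pm210$ | $3.7\pm5.1$ | $15\pm10$ |
| relative error on $g$ | 2.1% | 140% | 70% |
| relative error on $\lambda_0$ | 0.5% | 12% | 6% |

*Table 2: Estimated statistical precision in the local approximation.*

**Point A.** Here $B_t=0.042$, and Eq. (23) gives

$$
|\lambda_{hhH}|=0.40,\qquad \frac{\delta\lambda}{|\lambda|}=2\%\oplus0.41\,\frac{\delta r}{r}.
$$

This is 4.5% if $r$ is known to 10%. The second solution, $\lambda_-=0.083$, predicts a $gg\to H\to t\bar t$ rate about 500 times larger, so a limit on that channel can remove it.

**Point B.** The $hh$ data alone give $|\lambda_{hhH}|\ge0.090\pm0.011$. The central value is within 4% of the true coupling.

Suppose in addition that $\Gamma_X=0$, that $r$ is known roughly, and that $|\xi|\ge0.2$, which corresponds to $\tan\beta\lesssim4.5$. A limit of this kind can come from the production rates of the heavy Higgs bosons, whose discovery Ref. [3] already assumes. Eq. (10) then gives

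$$
|\lambda_{hhH}|=0.095\pm0.012\ ({\rm stat.})\pm0.005\ (\xi\ {\rm range}).
$$

This is a 14% determination of the coupling itself with the baseline efficiencies of Ref. [3]. It improves to 8% with four times as many events.

The product $g$ is poorly measured at this point when no model input is used, and $D$ differs from zero by only $0.7\sigma$. The sign ambiguity found by the likelihood fit of Ref. [3] is thus consistent with a lack of events, and does not indicate a limit set by the smearing.

**Accuracy of these estimates.** The errors in Tab. 2 are statistical only.

- The local approximation has corrections of relative order $\rho/\ell$, where $\ell\sim150$ GeV is the scale on which the spectrum varies. For example, cutting off $\tilde\psi$ at $|x|=\ell$ removes a fraction $4\rho/(\pi^{3/2}\ell)\simeq17\%$ of $I_2$.
- Doubling the smearing changes the entries 2.1% and 12% to 2.7% and 13%.
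- An uncertainty in ${\rm Re}\,q$, for example from $\kappa_\lambda$, rescales $g$ but hardly affects $\lambda_0$.
- Further backgrounds enter Eq. (20) through $b$. They leave Results 1–4 unchanged, but they would increase the errors in both set-ups.

## 6 Conclusions

We have determined analytically what the $m_{hh}$ distribution can reveal about $\lambda_{hhH}$. Its peak and dip-peak coefficients fix the product $\xi_H^t\lambda_{hhH}$ and the total width. They confine $|\lambda_{hhH}|$ to the optimal interval (8), and to its end points if all decays are accounted for. The scalar potential is never used, so the method applies to the loop-corrected coupling and to any other model satisfying the assumptions of Sect. 2.2.

The sign is not removed by the detector. On a locally flat background, symmetric smearing leaves the phase of the line shape unchanged, and the two signs are separated by a finite gap in that phase. Leaving the mass free costs at most a factor of two in the significance bound. For the full spectrum, a two-bin count resolves the sign in the set-up where it had been considered lost.

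We do not improve the model-dependent precision on the product reported in Ref. [3]. With realistic efficiencies, a model-independent measurement of the sign needs a clearly observed resonance. The gain over earlier work is the step from the product to the coupling itself, which is the quantity needed to reconstruct the Higgs potential.
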